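# Axisymmetric stability of magnetised thick discs around black holes: unstable and non-linearly stable initial data

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically how the axisymmetric evolution of a thick disc with a toroidal magnetic field around a Kerr black hole depends on the initial data. Simulations have indicated that strongly magnetised discs survive if the field is built into the equilibrium self-consistently, as in the Komissarov solution, which is regarded as stable in axisymmetry. We prove that self-consistency does not ensure stability. Every constant angular momentum Komissarov torus with magnetic exponent $1<q\le2$ is linearly unstable, for any spin and any non-zero magnetisation, and we give a formula for the maximal growth rate. We then build exact tori of arbitrary magnetisation in which the entropy, angular momentum and magnetic flux per baryon are uniform. If their surface angular momentum exceeds the inverse angular velocity of the horizon, these tori are non-linearly stable among axisymmetric flows with toroidal field. The estimate allows for shocks and is uniform in time for as long as the solution exists. Finally, for discs with an 'ad hoc' field of magnetisation parameter $\beta_{\rm m}$, the mass lost is $O(1/\beta_{\rm m})$ under the same condition, while any equilibrium remnant in a fixed region has mass $O(\beta_{\rm m})$.

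## 1 Introduction

Equilibrium tori are the usual starting point for simulations of black hole accretion. The hydrodynamical models go back to Fishbone & Moncrief (1976), Abramowicz et al. (1978) and Kozłowski et al. (1978). Komissarov (2006) included a toroidal magnetic field of arbitrary strength, extending the Newtonian solution of Okada et al. (1989). Variants were given by Montero et al. (2007) and Gimeno-Soler & Font (2017).

These magnetised tori are unstable to non-axisymmetric perturbations (Wielgus et al. 2015; Fragile & Sądowski 2017; Bugli et al. 2018). In axisymmetry they are considered stable. The evidence consists of short two-dimensional simulations (Komissarov 2006; Wielgus et al. 2015) and of a local analysis on the equatorial plane by Wielgus et al. (2015), who remarked on an apparent conflict with a Newtonian criterion of Knobloch (1992).

Cruz-Osorio, Gimeno-Soler & Font (2020, hereafter CGF) followed axisymmetric evolutions for about 100 orbits. They compared a hydrodynamical torus carrying an 'ad hoc' field (model MFD) with two self-consistent Komissarov tori (KM$\rho$ and KM$h$). At the highest magnetisation the MFD disc was destroyed. The KM discs survived and were described as stable, although they retained only about 23 per cent of their mass. CGF concluded that highly magnetised discs are unstable unless the field is included self-consistently.

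In this paper we sharpen that conclusion with three theorems. Theorem 1 shows that both KM models are linearly unstable in axisymmetry. Theorem 2 gives self-consistent tori that are non-linearly stable at any magnetisation. Theorem 3 bounds the fate of MFD discs for weak and for strong fields.

The linear analysis follows the energy principle of Bernstein et al. (1958). Related local criteria are known for unmagnetised relativistic fluids (Seguin 1975) and for stars with toroidal fields (Tayler 1973; Kiuchi et al. 2008). The non-linear analysis uses the energy–Casimir and relative energy ideas (Dafermos 1979; Holm et al. 1985), which Rein (2003) and Luo & Smoller (2009) applied to Newtonian stars. As in those two works, we prove estimates for solutions and do not prove their global existence. We report no simulations.

Section 2 reduces the equations of motion and Section 3 describes the initial data. The theorems are proved in Section 4 and discussed in Section 5. We set $c=G=M=1$ and absorb factors of $4\pi$ in the magnetic field.

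## 2 Setup

We neglect self-gravity and write the Kerr metric, with $|a|<1$, in Boyer–Lindquist coordinates,

$$ds^2=-\alpha^2dt^2+\varpi^2(d\phi-\omega\,dt)^2+\varrho^2\left(\frac{dr^2}{\mathcal D}+d\theta^2\right).\tag{1}$$

Here $\varrho^2=r^2+a^2\cos^2\theta$ and $\mathcal D=r^2-2r+a^2$. With $\Sigma=(r^2+a^2)^2-a^2\mathcal D\sin^2\theta$, the other coefficients are $\alpha^2=\varrho^2\mathcal D/\Sigma<1$, $\varpi^2=\Sigma\sin^2\theta/\varrho^2$ and $\omega=2ar/\Sigma$. We put $\mathcal L=\alpha^2\varpi^2$. At the horizon $r=r_+$, $\omega$ equals $\Omega_{\rm H}=a/(2r_+)$.

The last term of (1) is the meridional metric $\gamma_{AB}$, with $A,B\in\{r,\theta\}$. Lengths and divergences of meridional vectors refer to it, and $dA=2\pi\sqrt{\det\gamma}\,dr\,d\theta$.

The equations of ideal general relativistic magnetohydrodynamics are $\nabla_\mu(\rho u^\mu)=0$, $\nabla_\mu T^{\mu\nu}=0$ and $\nabla_\mu{}^*F^{\mu\nu}=0$, where

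$$T^{\mu\nu}=(w+b^2)u^\mu u^\nu+Pg^{\mu\nu}-b^\mu b^\nu,\qquad {}^*F^{\mu\nu}=b^\mu u^\nu-b^\nu u^\mu.\tag{2}$$

The total pressure is $P=p+p_{\rm m}$, with $p_{\rm m}=b^2/2$, and $\beta_{\rm m}=p/p_{\rm m}$. The gas is ideal, $w=\rho h=\rho+\Gamma p/(\Gamma-1)$, with $1<\Gamma\le2$. Its entropy is measured by $K=p/\rho^\Gamma$, and $c_s^2=\Gamma p/w<1$.

### 2.1 Conserved quantities

All flows considered are axisymmetric and have a toroidal field, ${}^*F^{tA}=0$. The induction equation preserves this condition. Let $\phi^\mu$ be the axial Killing vector. Since $b^\mu u_\mu=0$, there is a scalar $\chi$, the magnetic flux per unit rest mass, such that

$$b^\mu=\rho\chi(\phi^\mu+u_\phi u^\mu),\qquad b^2=\rho^2\chi^2(\varpi^2+u_\phi^2).\tag{3}$$

We take $\chi\ge0$ and define $j=hu_\phi$. Substituting (3) in (2) gives ${}^*F^{\mu\nu}=\rho\chi(\phi^\mu u^\nu-\phi^\nu u^\mu)$ and $T^\mu{}_\phi=\rho ju^\mu+(p-p_{\rm m})\phi^\mu$. Hence

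$$\nabla_\mu(\rho u^\mu)=\nabla_\mu(\rho ju^\mu)=\nabla_\mu(\rho\chi u^\mu)=0.\tag{4}$$

Thus $j$ and $\chi$ are constant along flow lines, as is $K$ in smooth flow (see Bekenstein & Oron 1978 for conservation laws of this type). For $\mu,\nu\in\{t,r,\theta\}$ we also find

$$T^{\mu\nu}=(w+\rho^2\chi^2\varpi^2)u^\mu u^\nu+Pg^{\mu\nu}.\tag{5}$$

Let $U=\alpha u^t$, so that $U^2=1+u_\phi^2/\varpi^2+u_Au^A$. Define $n=\sqrt{\mathcal L}\rho u^t=\varpi\rho U$ and $v_{\rm p}^2=u_Au^A/U^2$. Then $b^2=\chi^2n^2(1-v_{\rm p}^2)$. The rest mass is $m=\int n\,dA$. Since $-T^t{}_t=\alpha^2T^{tt}+\omega T^t{}_\phi$, the energy is $E=\int\mathcal E\,dA$ with

$$\mathcal E=\sqrt{\mathcal L}\left[wU^2-p+\tfrac12\chi^2n^2(1+v_{\rm p}^2)\right]+\omega jn.\tag{6}$$

We call a flow on $0\le t<T\le\infty$ *admissible* if:

1. $m$ is constant and $E(t)\le E(0)<\infty$;
2. upper and lower bounds on $j$ and $\chi$, and lower bounds on $K$, that hold throughout the matter at $t=0$ also hold later.

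Piecewise smooth solutions with compactly supported data and entropy-increasing shocks are admissible. Their support stays compact in the exterior, because a causal curve takes infinite time $t$ to reach the horizon or infinity. Therefore $m$ and $E$ are conserved. The jump conditions of (4) make $j$ and $\chi$ continuous across any front with non-zero mass flux, and $K$ increases there. In this slicing, accreted matter accumulates at $r\to r_+$.

### 2.2 Circular and nearly circular flows

For circular motion let $l=-u_\phi/u_t$ and $\Omega=u^\phi/u^t$. Both $\Omega$ and $W=\ln|u_t|$ are known functions of position and of $l$. Writing $\bar d$ for the meridional differential at fixed $l$, we define

$$\mathsf G=\bar dW,\qquad \mathsf X=-\bar d\ln(1-\Omega l),\qquad \mathsf Y=d\ln(\mathcal Lw),\qquad \mathsf Z=dp/w.\tag{7}$$

Let $v^2=u_\phi^2/(\varpi^2+u_\phi^2)$. We have $u_\phi=le^W$, $u^t=e^{-W}/(1-\Omega l)$ and $\partial_lW=\Omega/(1-\Omega l)$. At fixed position, $d\ln u^t=v^2\,d\ln u_\phi$. It follows that

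$$d\ln u_\phi=\mathsf G+\frac{d\ln l}{1-\Omega l},\qquad d\ln u^t=\mathsf X-\mathsf G+\frac{v^2\,d\ln l}{1-\Omega l},\qquad l\,\partial_l\mathsf G=\frac{\mathsf X}{1-\Omega l}.\tag{8}$$

These relations, and $b=\chi n$, remain valid to first order in $u^A$.

To the same order, the $(t,\phi)$ block of (2) is $T^{ik}=wu^iu^k+(P-b^2)g^{ik}$, and $\tfrac12u^iu^k\,dg_{ik}=-\mathsf G$. We insert this and (5) in $\partial_\mu(\sqrt{-g}\,T^\mu{}_A)=\tfrac12\sqrt{-g}\,T^{\mu\nu}\partial_Ag_{\mu\nu}$. To first order about a circular equilibrium, the result is

$$\mathcal I\,\gamma_{AB}\,\partial_t(u^B/u^t)=-\left(dP+p_{\rm m}\,d\ln\mathcal L+w\,\mathsf G\right)_A,\qquad \mathcal I=w(u^t)^2+\frac{b^2}{\alpha^2}.\tag{9}$$

The vanishing of the right-hand side is the equilibrium equation of Komissarov (2006).

## 3 Initial data for magnetised thick discs

All discs below have a connected cross-section whose closure is compact and avoids the axis and the horizon. We take $l>1$, as holds for all the usual tori, and describe retrograde discs by $a<0$.

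### 3.1 Non-magnetised torus plus 'ad hoc' field

The hydrodynamical torus with constant $l$ and $K$ has

$$h=e^{W_{\rm in}-W}\tag{10}$$

inside a closed equipotential $W=W_{\rm in}<0$. Its $j=le^{W_{\rm in}}$ is also constant. Model MFD adds to it a toroidal field with $p_{\rm m}=p/\beta_{\rm m}$ and constant $\beta_{\rm m}$.

### 3.2 Komissarov tori

These equilibria satisfy $\mathcal Lp_{\rm m}=K_{\rm m}(\mathcal Lw)^q$ with $K_{\rm m}>0$. We assume $1<q\le2$, which includes the customary value $q=4/3$.

Model KM$\rho$ has $p\propto\rho^\Gamma$ and is labelled $S=0$. Model KM$h$ has $p\propto w^\Gamma$ and is labelled $S=1$. We treat the latter as an exact equilibrium, with $\rho=w-\Gamma p/(\Gamma-1)$. Define

$$\sigma=\frac{b^2}{w},\qquad \tau=\frac{q\sigma}{2},\qquad \kappa=1-\frac q2+\tau(1+v^2),\qquad \nu=c_s^{-2}-v^2.\tag{11}$$

Inside the disc $\kappa>\tau>0$ and $\nu>0$. The equilibrium equation and the equations of state give

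$$\mathsf G+\mathsf Z+\tau\mathsf Y=0,\qquad d\ln w=(1+c_s^{-2}-S)\,\mathsf Z.\tag{12}$$

For constant $l$ the first relation integrates to $\int_0^pdp/w+\tau/(q-1)=W_{\rm in}-W$. The left-hand side has a positive derivative with respect to $w$, so the solution is real analytic inside the disc.

We also allow smooth non-constant $l$. The forms $\mathsf Z$ and $\tau\mathsf Y$ are closed, so $\mathsf G$ is closed, and (8) gives $dl\wedge\mathsf X=0$. We write

$$\frac{d\ln l}{1-\Omega l}=-\eta\,\mathsf X\tag{13}$$

and assume that $\eta$ is smooth and bounded. Constant $l$ corresponds to $\eta=0$.

### 3.3 Tori with uniform invariants

Let $a\ge0$, and choose constants $K_0>0$, $j_0>0$, $\chi_0\ge0$ and $0<\mu<1$. The effective potential of a particle with angular momentum $j_0$ is

$$V=\alpha\sqrt{1+j_0^2/\varpi^2}+\omega j_0.\tag{14}$$

We set $K=K_0$, $j=j_0$ and $\chi=\chi_0$. Where $V<\mu$ we determine the enthalpy $h_0$ from

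$$\alpha H_0+\omega j_0+\sqrt{\mathcal L}\,\chi_0^2n_0=\mu,\tag{15}$$

in which

$$H_0=\sqrt{h_0^2+\frac{j_0^2}{\varpi^2}},\qquad n_0=\frac{\varpi\rho_0H_0}{h_0},\qquad \rho_0=\left[\frac{(\Gamma-1)(h_0-1)}{\Gamma K_0}\right]^{1/(\Gamma-1)}.$$

Elsewhere $h_0=1$ and $n_0=0$. For $\Gamma\le2$ the ratio $\rho_0/h_0$ increases with $h_0$. The left-hand side of (15) therefore increases strictly from $V$ to infinity, and the root is unique. We call the result a *uniform torus*.

It is an exact equilibrium. Indeed $d\ln u_\phi=-\mathsf Z$ and $l=j_0/(h|u_t|)$, so (8) gives

$$dp+w\mathsf G=\rho u^t\,d(h|u_t|).$$

From $b=\chi_0n_0$ we get

$$dp_{\rm m}+p_{\rm m}\,d\ln\mathcal L=\rho u^t\,d(\sqrt{\mathcal L}\,\chi_0^2n_0).$$

Since $h|u_t|=\alpha H_0+\omega j_0$, the sum vanishes by (15).

Every magnetisation occurs. At a given interior point, $\beta_{\rm m}=2(p_0/n_0)/(\chi_0^2n_0)$ is continuous in $\chi_0$ and diverges as $\chi_0\to0$. As $\chi_0\to\infty$ we have $p_0/n_0\to0$ and $\chi_0^2n_0\to(\mu-V)/\sqrt{\mathcal L}$, so $\beta_{\rm m}\to0$.

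On the surface, $l$ takes the constant value $l_{\rm s}=j_0/\mu$. The inequality $V<\mu$ is equivalent to $\omega l_{\rm s}<1$ together with $W<\ln\mu$, where $W$ is evaluated at $l=l_{\rm s}$. The torus thus has the same surface as (10) with $l=l_{\rm s}$ and $W_{\rm in}=\ln\mu$, and it reduces to (10) when $\chi_0=0$.

Equation (15) is a Bernoulli integral of the kind studied by Gourgoulhon et al. (2011). Its Newtonian limit is the model of Okada et al. (1989) with exponent 2. Unlike the usual relativistic constructions (Komissarov 2006; Zanotti & Pugliese 2015), it does not impose $\Omega=\Omega(l)$.

## 4 Results

### 4.1 Energy principle for the Komissarov tori

We perturb the meridional velocity of a torus of Section 3.2. The displacement $\xi$ is defined by $\partial_t\xi^A=u^A/u^t$ and $\xi(0)=0$. Eulerian and Lagrangian variations are denoted by $\delta$ and $\Delta=\delta+\xi^A\partial_A$. The linearised transport and continuity equations give

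$$\Delta K=\Delta j=\Delta\chi=0,\qquad \Delta\ln b=\Delta\ln n=-\operatorname{div}\xi.$$

Let $G,X,Y,Z$ and $L$ be the contractions of $\xi$ with $\mathsf G,\mathsf X,\mathsf Y,\mathsf Z$ and $d\ln\mathcal L$. By (12),

$$G=-Z-\tau Y,\qquad L=Y-(1+c_s^{-2}-S)Z.$$

Put $\vartheta=\delta p/w$ and $\psi=\delta\ln b$, so that $\delta P=w(\vartheta+\sigma\psi)$.

Adiabaticity gives $\Delta\ln h=\vartheta+Z$ and $\Delta\ln\rho=c_s^{-2}(\vartheta+Z)$. Combining these with $\Delta j=0$, (8) and (12), we obtain

$$\frac{\Delta\ln l}{1-\Omega l}=\tau Y-\vartheta,\qquad \delta\ln w=(1+c_s^{-2})\vartheta+SZ.\tag{16}$$

We now evaluate $\operatorname{div}\xi$ twice. The first line below uses $n=\sqrt{\mathcal L}\rho u^t$, and the second uses the background law $b\propto(\mathcal Lw)^{q/2}\mathcal L^{-1/2}$:

$$\begin{aligned}-\operatorname{div}\xi&=\tfrac12L+c_s^{-2}(\vartheta+Z)+X-G+v^2(\tau Y-\vartheta),\\ -\operatorname{div}\xi&=\psi+\tfrac q2Y-\tfrac12L.\end{aligned}\tag{17}$$

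Equating the two gives

$$\psi=\nu\vartheta+\zeta,\qquad \zeta\equiv X+\kappa Y+SZ.\tag{18}$$

Equation (9) becomes $\partial_t^2\xi=-\mathsf A\xi$, where

$$\mathcal I(\mathsf A\xi)_A=\partial_A\delta P+w\left[\sigma\psi\,d\ln\mathcal L+\delta\ln w\,\mathsf G+(\tau Y-\vartheta+\eta X)\,\mathsf X\right]_A.\tag{19}$$

We use the kinetic energy product $\langle\xi',\xi\rangle=\int\mathcal I\,\xi'\cdot\xi\,\sqrt{\mathcal L}\,dA$, initially for smooth fields with compact support inside the disc. Integrate the pressure term by parts and apply the second line of (17) to $\xi'$. Then $\langle\xi',\mathsf A\xi\rangle$ is the integral, with weight $w\sqrt{\mathcal L}\,dA$, of

$$(\vartheta+\sigma\psi)\left(\psi'+\tfrac q2Y'\right)-\vartheta L'-\left[(1+c_s^{-2})\vartheta+SZ\right](Z'+\tau Y')+(\tau Y-\vartheta+\eta X)X'.$$

By (18), the explicit coefficient of $\vartheta$ here is $\nu(\vartheta'-\tau Y')$. Using (18) again in the term $\tau\psi Y'$ reduces the expression to

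$$\nu\vartheta\vartheta'+\sigma\psi\psi'+\tau\kappa YY'+\tau(XY'+YX')+\eta XX'-SZZ'.$$

Hence $\mathsf A$ is symmetric. The identity

$$(1+\sigma\nu)(\nu\vartheta^2+\sigma\psi^2)=\nu(\vartheta+\sigma\psi)^2+\sigma(\psi-\nu\vartheta)^2$$

now gives the energy principle

$$\langle\xi,\mathsf A\xi\rangle=\int\left[\frac{\nu}{1+\sigma\nu}\left(\frac{\delta P}{w}\right)^2+N(\xi)\right]w\sqrt{\mathcal L}\,dA,\tag{20}$$

$$N(\xi)=\frac{\sigma\zeta^2}{1+\sigma\nu}+\tau\kappa Y^2+2\tau XY+\eta X^2-SZ^2.\tag{21}$$

The quadratic form $N$ contains no derivatives of $\xi$. As a check, take $\sigma=S=a=0$ and Keplerian $l$. For a radial unit vector on the equator, $wN/\mathcal I$ is then $(r-6)/r^4$, the squared epicyclic frequency.

Define

$$\Lambda^2=\sup_{x,\ |e|=1}\left[-\frac{wN(e)}{\mathcal I}\right],\tag{22}$$

where $x$ ranges over the interior of the disc and $e$ over unit meridional vectors at $x$.

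**Lemma 1.** *The supremum (22) is finite, and $\inf\langle\xi,\mathsf A\xi\rangle/\|\xi\|^2=-\Lambda^2$. Each value $wN(e)/\mathcal I$ at a point is approached by fields supported arbitrarily close to that point.*

*Proof.* Completing the square in $Y$ gives $N\ge(\eta-\tau/\kappa)X^2-SZ^2$. We have $\tau/\kappa<1$ and $w/\mathcal I<1$, and $\mathsf X$ is bounded. So is $\mathsf Z$, because (12) implies

$$\left[1+\tau(1+c_s^{-2}-S)\right]\mathsf Z=-\mathsf G-\tau\,d\ln\mathcal L.$$

Thus (22) is finite, and (20) shows that the infimum is at least $-\Lambda^2$.

For the converse, fix a point $x_0$ and a unit vector $e$ there. By (17) and (18), $\delta P$ is a smooth multiple of $\operatorname{div}\xi+\mathsf C(\xi)$, for a smooth one-form $\mathsf C$. Let $J$ be the meridional rotation by $\pi/2$. Choose smooth functions $F$ and $\varphi$ with $dF=\mathsf C$ and $J\nabla\varphi=e$ at $x_0$. For a cut-off $f$ supported within a distance $\varepsilon$ of $x_0$, set

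$$\xi_k=e^{-F}J\nabla\left(k^{-1}f\sin k\varphi\right)=e^{-F}f\cos(k\varphi)\,J\nabla\varphi+O(k^{-1}).$$

A rotated gradient has zero divergence. Therefore

$$\operatorname{div}\xi_k+\mathsf C(\xi_k)=(\mathsf C-dF)(\xi_k)=O(\varepsilon)|\xi_k|$$

uniformly in $k$. Let $k\to\infty$ and then $\varepsilon\to0$. The pressure term in (20) drops out, and the quotient tends to $wN(e)/\mathcal I$ at $x_0$. ∎

A densely defined symmetric operator that is bounded below has a self-adjoint extension with the same lower bound, the Friedrichs extension (Reed & Simon 1975, theorem X.23). We use it to define the linear evolution. The growth proved below also holds for every other self-adjoint extension that is bounded below, so it does not depend on this choice of surface condition.

### 4.2 Instability of the Komissarov tori

**Lemma 2.** *If $l$ is constant, $\mathsf X\wedge\mathsf Y\ne0$ on an open dense subset of the disc.*

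*Proof.* By analyticity it suffices to exclude $\mathsf X\wedge\mathsf Y\equiv0$, so suppose that this holds. The function $\mathcal Lw$ is positive inside the disc and vanishes on its surface. By Sard's theorem it has a regular level set containing a simple closed curve $\mathcal C$. Since $\mathsf X=l\,d\Omega/(1-\Omega l)$, the angular velocity has a constant value $c<1/l$ on $\mathcal C$.

With $s=\sin^2\theta$, the relation $u_\phi+lu_t=0$ on $\mathcal C$ separates as

$$f(s)\equiv\frac{(1-acs)(l-as)}{s}=\frac{[c(r^2+a^2)-a](r^2+a^2-al)}{\mathcal D}.$$

We have $f'=a^2c-l/s^2<0$, so $r$ determines $s$ on $\mathcal C$. Each value of $r$ therefore occurs at no more than two points, which are mirror images in the equator.

Let $r_1<r_2$ be the extreme values of $r$ on $\mathcal C$. Both arcs joining the extreme points take every intermediate value, so $s<1$ for $r_1<r<r_2$. The mirror points merge at the extremes, so $s=1$ there. Consequently

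$$\frac{\mathcal D}{r}\left[f(s)-f(1)\right]=cr^3+(ca^2-l)r+2(1-ac)(l-a)$$

vanishes at $r_1$ and $r_2$ and is positive between them. This is impossible, because on $r>0$ the polynomial is convex if $c\ge0$ and strictly decreasing if $c<0$. ∎

**Theorem 1.** *Consider a KM$\rho$ or KM$h$ torus with constant $l$ and $1<q\le2$, for any $|a|<1$ and any central magnetisation $0<\beta_{\rm m,c}<\infty$. Then $0<\Lambda^2<\infty$, and the spectrum of $\mathsf A$ begins at $-\Lambda^2$. For every $0<\lambda<\Lambda$ there is a smooth axisymmetric velocity perturbation, initially supported inside the disc, for which*

$$\|\partial_t\xi(t)\|\ge C e^{\lambda t}\qquad(t\ge0),$$

*with $C>0$. Every open subset of the disc supports an initial perturbation that grows exponentially.*

*Proof.* At a point where $\mathsf X\wedge\mathsf Y\neq0$, choose a unit vector $e$ with $\zeta=0$. Substituting $X=-\kappa Y-SZ$ and $\eta=0$ in (21) gives

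$$N(e)=-S(Z+\tau Y)^2-\tau(\kappa-S\tau)Y^2.\tag{23}$$

Both terms are non-positive, since $\kappa>\tau>0$. If $N(e)=0$, then $Y=SZ=0$ and hence $X=0$, which contradicts the independence of $\mathsf X$ and $\mathsf Y$. By Lemma 2, $N$ therefore has a negative direction at a dense set of points.

Lemma 1 now gives $\Lambda^2>0$ and the bottom of the spectrum. It also provides a smooth, compactly supported $\xi_1$ with $\langle\xi_1,\mathsf A\xi_1\rangle<-\lambda^2\|\xi_1\|^2$. The spectral projection $\Pi$ of $\mathsf A$ on $(-\infty,-\lambda^2)$ must then satisfy $\Pi\xi_1\ne0$. The solution with initial velocity $\xi_1$ is $\partial_t\xi=\cos(t\sqrt{\mathsf A})\,\xi_1$, so

$$\|\partial_t\xi(t)\|\ge\cosh(\lambda t)\,\|\Pi\xi_1\|.$$

The last assertion follows in the same way from the local statement in Lemma 1. ∎

The same form determines the angular momentum gradient needed to remove the instability.

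**Corollary 1.** *A KM$\rho$ torus with rotation law (13) has $\mathsf A\ge0$ if $\eta\ge\tau/\kappa$ everywhere. It is exponentially unstable if $\eta<\tau/\kappa$ at a point where $\mathsf X\wedge\mathsf Y\ne0$.*

*Proof.* For $S=0$, equation (21) reads

$$N=\left(\frac{\sigma}{1+\sigma\nu}+\frac\tau\kappa\right)\zeta^2+\left(\eta-\frac\tau\kappa\right)X^2.\tag{24}$$

The first claim follows from (20). For the second, choose $\zeta=0$ and argue as in Theorem 1. ∎

The mechanism is an interchange of flux rings. A displaced ring conserves $j$ rather than $l$, and a KM$\rho$ torus with constant $l$ has $d\ln j=-\tau\mathsf Y\neq0$. The surfaces of constant $j$ are closed and cross those of constant $\Omega$. For this model the instability is a relativistic effect: $\mathsf X$ is of order $v^2$, and the negative term of (24) disappears in the Newtonian limit.

Close to a rapidly spinning black hole the effect is not small. The discs of CGF have $a=0.99$, $l=2.2$, $q=4/3$, $W_{\rm in}\simeq-0.0246$ and orbital period $t_{\rm orb}=23.86$. Their most magnetised models are close to the limit $\beta_{\rm m}\to0$, in which $\mathsf Z=0$, $\tau=(W_{\rm in}-W)/3$ and $\mathsf Y=-\mathsf G/\tau$. The remaining quantities follow from

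$$e^{-2W}=\frac{\Xi}{\varrho^2},\qquad \frac1{1-\Omega l}=\frac1\Xi\left[\frac{(r^2+a^2)(r^2+a^2-al)}{\mathcal D}+a(l-as)\right],$$

where $\Xi=(r^2+a^2-al)^2/\mathcal D-(l-as)^2/s$.

At $r=2$, $\theta=\pi/3$, these formulae give $W\simeq-0.0994$, $v^2\simeq0.483$, $\tau\simeq0.0249$, $\kappa\simeq0.370$ and $\mathcal I/w\simeq11.4$. In the orthonormal $(r,\theta)$ frame,

$$\mathsf G\simeq(-0.076,-0.358),\qquad \mathsf X\simeq(-0.522,-0.645).$$

The direction $\zeta=0$ is $e\simeq(0.992,-0.130)$, for which $X\simeq-0.434$. Equation (24) at this one point already gives

$$\Lambda\gtrsim0.033\simeq0.8/t_{\rm orb}.\tag{25}$$

### 4.3 Non-linear stability of the uniform tori

We now take $0<a<1$ and a non-empty uniform torus with

$$\mu<\mu_*\equiv\min(1,\Omega_{\rm H}j_0).\tag{26}$$

Equivalently, $W_{\rm in}<0$ and $l_{\rm s}>1/\Omega_{\rm H}$. Such tori exist for every $0<a<1$, because $W<0$ at large equatorial radii for any $l$. For $a=0.99$ the condition is $l_{\rm s}>2.305\ldots$

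The inequality $\mu<\Omega_{\rm H}j_0$ is the familiar condition that prevents a particle of energy $\mu$ and angular momentum $j_0$ from crossing the horizon (Christodoulou 1970). Since $V\ge\max(\alpha,\omega j_0)$, the lower limit of $V$ is at least $\mu_*$ both at the horizon and at infinity. Also $V$ diverges on the axis. The set $V<\mu$ is therefore just the cross-section of the torus.

For a flow that exists for all time, we define the total accreted or expelled mass by

$$m_{\rm lost}=\lim_{d\to0}\ \limsup_{t\to\infty}\int_{\{r<r_++d\}\cup\{r>1/d\}}n\,dA.$$

A subscript 0 refers to the torus. For a general flow we define

$$H=\sqrt{h_0^2+j^2/\varpi^2+h^2u_Au^A},\qquad \mathcal B=p_0-p-\frac{\rho}{2h}\left(h_0^2-h^2\right),$$

and

$$\begin{aligned}\mathcal R={}&n\left[(V-\mu)_++\alpha(H-H_0)+\omega(j-j_0)\right]+\sqrt{\mathcal L}\left[\mathcal B+\frac{\rho}{2h}(hU-H)^2\right]\\&+\tfrac12\sqrt{\mathcal L}\left[\chi_0^2(n-n_0)^2+(\chi^2-\chi_0^2)n^2+\chi^2n^2v_{\rm p}^2\right].\end{aligned}\tag{27}$$

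Here $(x)_+=\max(x,0)$, and terms proportional to $\rho$ or $n$ vanish in vacuum.

**Theorem 2.** *Assume (26). Let an admissible flow satisfy $K\ge K_0$, $j\ge j_0$ and $\chi\ge\chi_0$ initially, and put $\mathcal H=E(0)-E_0-\mu(m-m_0)$. Then every term of (27) is non-negative, and*

$$\int\mathcal R\,dA\le\mathcal H\qquad\text{for all }0\le t<T.\tag{28}$$

*If $T=\infty$, then $m_{\rm lost}\le\mathcal H/(\mu_*-\mu)$. Neither the perturbation nor the magnetisation is assumed to be small.*

*Proof.* The three lower bounds persist by admissibility. Thus $H\ge H_0$, and since $\omega>0$ only the sign of $\mathcal B$ needs checking.

At fixed $K$, regard $p$ as a function of $h^2$. Its derivative is $\rho/(2h)$, which increases with $h$ for $\Gamma\le2$, so the function is convex. At fixed $h$, the pressure decreases with $K$. Hence

$$p_0=p(h_0,K_0)\ge p(h_0,K)\ge p+\frac{\rho}{2h}\left(h_0^2-h^2\right),$$

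which says that $\mathcal B\ge0$.

Next, $H^2=h_0^2+h^2(U^2-1)$. Expanding the square verifies the identity

$$wU^2-p+p_0=\rho UH+\frac{\rho}{2h}(hU-H)^2+\mathcal B.\tag{29}$$

Equation (15) inside the torus, and $h_0=1$ outside it, give everywhere

$$-\mu=(V-\mu)_+-\alpha H_0-\omega j_0-\sqrt{\mathcal L}\,\chi_0^2n_0.\tag{30}$$

Insert (29) in (6) and add $n$ times (30). Using $\sqrt{\mathcal L}\rho U=\alpha n$ and $P_0=p_0+\chi_0^2n_0^2/2$, we obtain the exact pointwise identity

$$\mathcal E-\mu n+\sqrt{\mathcal L}\,P_0=\mathcal R.\tag{31}$$

For the torus itself $\mathcal R=0$, so $\int\sqrt{\mathcal L}P_0\,dA=\mu m_0-E_0$. Integrating (31) and using the first admissibility condition proves (28). The bound on $m_{\rm lost}$ follows from the term $n(V-\mu)_+$ and the limiting values of $V$. ∎

The restriction to one-sided perturbations is easily removed.

**Corollary 2.** *Assume (26) and $\chi_0>0$. There are constants $C$ and $\varepsilon_0>0$, depending only on the torus, with the following property. Let $\varepsilon<\varepsilon_0$, and let an admissible flow initially satisfy*

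$$K\ge(1-\varepsilon)K_0,\qquad j\ge(1-\varepsilon)j_0,\qquad \chi\ge(1-\varepsilon)\chi_0,\qquad \mathcal H\le\varepsilon.$$

*Then*

$$\sup_{0\le t<T}\int\sqrt{\mathcal L}\left[(n-n_0)^2+(\chi n-\chi_0n_0)^2+n^2v_{\rm p}^2\right]dA\le C\varepsilon.\tag{32}$$

*If $T=\infty$, then also $m_{\rm lost}\le C\varepsilon$.*

*Proof.* Let a subscript $\varepsilon$ denote the uniform torus with parameters $(1-\varepsilon)(K_0,j_0,\chi_0)$ and the same $\mu$. For small $\varepsilon$ it satisfies (26) with a fixed margin and lies in a fixed compact set.

On that set the derivative of the left-hand side of (15) with respect to the enthalpy is at least $\alpha h_0/H_0$, which is bounded away from zero. The enthalpy is therefore Lipschitz in the parameters. Since $1/(\Gamma-1)\ge1$, the differences $n_\varepsilon-n_0$ and $P_\varepsilon-P_0$ are uniformly $O(\varepsilon)$. By (31),

$$\mathcal H_\varepsilon=\mathcal H+\int\sqrt{\mathcal L}\,(P_\varepsilon-P_0)\,dA\le C\varepsilon.$$

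Apply Theorem 2 with this torus as reference. For $\chi\ge\chi_\varepsilon$,

$$(\chi n-\chi_\varepsilon n_\varepsilon)^2\le2\chi_\varepsilon^2(n-n_\varepsilon)^2+2(\chi^2-\chi_\varepsilon^2)n^2.$$

The last line of (27) and the triangle inequality then give (32). The bound on $m_{\rm lost}$ is that of Theorem 2. ∎

The three terms of (32) control the density, the magnetic field and the meridional motion. The hypotheses cover small relative perturbations, of either sign, of the density, pressure, rotation and toroidal field, together with small meridional velocities. Random pressure perturbations like those of CGF are of this type.

Suppose instead that $\Omega_{\rm H}l_{\rm s}\le1$ and that the torus does not fill its Roche lobe. The set $V<\mu$ may then have a second component next to the horizon, which we leave empty. There (31) holds with $V-\mu\ge-\mu$ in place of $(V-\mu)_+$. Estimate (28) remains true with $\mathcal H+\mu\,m_{\rm in}(t)$ on the right, where $m_{\rm in}$ is the mass in that component. In this range, stability is proved only while $m_{\rm in}$ stays small.

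### 4.4 Discs with an 'ad hoc' field

**Theorem 3.** *Consider an admissible flow starting from MFD data. Let $\mu=e^{W_{\rm in}}$ and $j_0=l\mu$, and let $h_{\rm c}$ be the initial central enthalpy.*

*(i) If $0<a<1$, $\Omega_{\rm H}l>1$ and $T=\infty$, then*

$$\frac{m_{\rm lost}}{m}\le\frac{\Gamma-1}{\Gamma}\,\frac{h_{\rm c}-1}{\mu_*-\mu}\,\frac1{\beta_{\rm m}}.\tag{33}$$

*(ii) For any spin and any $l$, let $\mathcal K$ be a compact meridional region that avoids the axis and the horizon. Every circular equilibrium with bounded density and total pressure, supported in $\mathcal K$ and made of matter from the disc, has rest mass at most $C\beta_{\rm m}$. The constant depends only on $\mathcal K$ and on the hydrodynamical torus, regardless of any shock heating.*

*Proof.* (i) The hydrodynamical torus is the uniform torus with $\chi_0=0$, and adding the field leaves $K$, $j$ and $n$ unchanged. By (6) and $u^t>1$,

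$$\mathcal H=\int\sqrt{\mathcal L}\,p_{\rm m}\,dA=\frac1{\beta_{\rm m}}\int\frac{p}{\rho u^t}\,n\,dA\le\frac{\Gamma-1}{\Gamma}\,\frac{h_{\rm c}-1}{\beta_{\rm m}}\,m.$$

Theorem 2 gives (33).

(ii) Initially $\chi^2=2K\rho^{\Gamma-2}/(\beta_{\rm m}\varpi^2U^2)$. Since $\Gamma\le2$, this is at least $\chi_*^2=c_*/\beta_{\rm m}$, where $c_*>0$ depends only on the hydrodynamical torus. Matter from the disc keeps $\chi\ge\chi_*$ and $j=j_0$, and these are the only properties of it that we use.

In the equilibrium, $|u_\phi|\le j_0$, so $\mathsf G=-\tfrac12u^iu^k\,dg_{ik}$ is uniformly bounded on $\mathcal K$. Moreover,

$$\varpi\rho\le n=b/\chi\le\sqrt{2P}/\chi_*.$$

The equilibrium equation from (9), read in the weak sense, shows that $P$ is Lipschitz and that

$$|\partial_rP|\le C_1\left(P+\sqrt P/\chi_*\right).$$

Where $P>0$ we thus have $|\partial_r\sqrt P|\le\tfrac12C_1(\sqrt P+1/\chi_*)$. Integrate radially from the nearest zero of $P$. If $D$ is the radial extent of $\mathcal K$, this gives

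$$\sqrt P\le\left(e^{C_1D/2}-1\right)/\chi_*.$$

Therefore $n\le C_2/\chi_*^2=C_2\beta_{\rm m}/c_*$, and integration over $\mathcal K$ completes the proof. ∎

## 5 Discussion

We have analysed the axisymmetric stability of three kinds of initial data for magnetised thick discs. For an 'ad hoc' field, Theorem 3 gives analytic counterparts of the two regimes found by CGF. A weak field removes little mass when $\Omega_{\rm H}l>1$. A strong field leaves almost no equilibrium remnant, because each baryon carries too much flux to be confined.

Building the field in self-consistently does not guarantee stability. Theorem 1 applies to the KM equilibria at all four magnetisations studied by CGF, and to the constant angular momentum tori of Komissarov (2006). It contradicts the conclusion of Wielgus et al. (2015) that these tori have no axisymmetric instability. Their local problem was restricted to the equatorial plane and used the $t$, $\phi$ and $\theta$ components of the Euler equation. On that plane the form (21) acts only on radial displacements.

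The growth time implied by (25), about 1.3 orbits, is much shorter than the simulations of CGF. The instability is therefore a candidate explanation for the mass loss and the redistribution of angular momentum in their strongly magnetised KM discs. We have not proved this, since Theorem 1 is linear and does not determine the saturation amplitude. It does show that a departure from the Komissarov solution in a long axisymmetric code test need not be a numerical error.

The uniform tori offer an alternative for such tests. They require one monotone scalar equation to be solved at each point, and they admit any magnetisation. Under (26), their deviation from equilibrium and their mass loss are bounded by the initial perturbation.

Our results have three main limitations. Firstly, the non-linear estimates assume that an admissible solution exists, and they do not include a numerical atmosphere. Secondly, the value $l=2.2$ used by CGF lies slightly below $1/\Omega_{\rm H}\simeq2.305$, so for that value only the weaker estimate at the end of Section 4.3 is available. Thirdly, stability is proved only among axisymmetric flows with toroidal field. It does not exclude the magnetorotational instability seeded by a poloidal field, or non-axisymmetric instabilities such as that of Papaloizou & Pringle (1984).
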